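\documentclass[11pt]{article}
\usepackage{fullpage,microtype,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}[lem]{Claim}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\tO}{\tilde{O}}

\title{A Simple Local Algorithm for Sparse Spanning Subgraphs\\ of Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local algorithm for sparse spanning graphs is given one edge of a connected $n$-vertex graph, and decides from a few queries whether to keep it. The kept edges must form a connected spanning subgraph, and there should be at most $(1+\eps)n$ of them. Levi, Ron and Rubinfeld proved that if the graph excludes a minor on $h$ vertices, then this can be done with $\poly(h/\eps)$ queries and time, $\poly(h/\eps)\log n$ random bits and stretch $\tO(h/\eps)$, whatever the maximum degree.

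We give a short proof of this theorem. Every vertex looks at the first $k$ vertices of a breadth first search, and the vertices that are looked at too much are added to a random set of centers. This one rule replaces the structural lemma, the recursive tree decomposition and the reduction from unbounded to bounded degree of the original proof.
\end{abstract}

\section{Introduction}
In a very large graph we may wish to use a sparse connected subgraph without ever writing it down. A {\em local computation algorithm\/}~\cite{RTVX} for this task answers questions about single edges. Its executions share nothing but the graph and a random seed, and yet they must all describe one subgraph. Levi, Ron and Rubinfeld formulated the problem as follows.

\begin{defn}[\cite{LRR20}]\label{def:lssg}
A {\sf Local Sparse Spanning Graph (LSSG) algorithm} for a family of graphs receives $n$, $\eps>0$, a random seed, and query access to the incidence lists of a connected $n$-vertex graph $G=(V,E)$ in the family. On input $e\in E$ it reports whether $e\in E'$, where $E'\subseteq E$ depends only on $G$ and the seed, and:
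\begin{enumerate}
\item $G'=(V,E')$ is connected for every seed;
\item $|E'|\le(1+\eps)n$ with probability $1-O(1/n)$.
\end{enumerate}
Query complexity and running time (on a word RAM) are measured per input edge. The {\sf stretch} of $G'$ is the largest ratio between a distance in $G'$ and the same distance in $G$.
\end{defn}

\subsection{Our results}
The main theorem of~\cite{LRR20} (Theorem~6 in the final arXiv version) concerns graphs of arbitrary degrees that exclude a minor on $h$ vertices. It gives an LSSG algorithm with query complexity and running time $\poly(h/\eps)$, a seed of $\poly(h/\eps)\log n$ bits, and stretch $\tO(h/\eps)$. We give a new proof of all these bounds (Theorem~\ref{thm:main}), with failure probability at most $2/n$. It relies only on the edge density of minor-free graphs, polynomial hash functions and Chebyshev's inequality. We do not revisit the lower bound and the algorithm for expanders in~\cite{LRR20}, or the particular exponents of its intermediate result for bounded degrees.

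One comment concerns the model. The algorithm of~\cite{LRR20} draws uniformly random neighbors of vertices of unbounded degree, and so implicitly has access to the length of an incidence list. We draw random neighbors too, and use two degree queries per input edge for this purpose only. Binary search replaces them by $O(\log n)$ neighbor queries. Appendix~\ref{sec:degree} shows that some such access is needed in any proof of the theorem: with neighbor queries alone, no bound independent of $n$ is possible.

\subsection{Our algorithm}
The general plan is that of~\cite{LRR20}. We partition the vertices into few connected cells of small radius, keep a tree in each cell, and try to keep a single edge between each pair of adjacent cells. Contracting the cells gives a minor of $G$, so there are few such pairs.

\paragraph{The partition.}
Let $B(v)$ consist of the first $k$ vertices that a Breadth First Search (BFS) from $v$ discovers, and let $Y(x)$ be the set of vertices $v$ with $x\in B(v)$. We call $x$ {\em heavy\/} if the degrees of the vertices in $Y(x)$ sum to more than a threshold $D$. By double counting, few vertices are heavy. The centers are the heavy vertices together with a random sample. Each vertex $v$ joins the first center in $B(v)$, and stays alone if there is none.

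\paragraph{The edges between cells.}
A cell may be huge. However, each of its vertices other than the center lies in $Y(x)$ for some neighbor $x$ of the center that is not heavy, and such a set is small and easy to list. So we can sample edges of a cell by sampling neighbors of its center. As in~\cite{LRR20}, an edge between two cells is discarded when the sample exposes an edge of smaller rank between the same cells.

\subsubsection{A comparison with the original proof}
The proof in~\cite{LRR20} first treats graphs of maximum degree $d$, and has three substantial components. Making the heavy vertices centers removes all three.
\begin{enumerate}
\item To show that the number of vertices without a center is concentrated, it proves a structural lemma that bounds its analogue of $|Y(x)|$ by $d^3k^{\log k+1}$. Here only vertices $x$ that are not heavy matter, and for them $|Y(x)|\le D$ by definition.
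\item To make cells explorable, it cuts them by a recursive tree decomposition, which is then emulated locally. Here cells are never cut.
\item To allow unbounded degrees, it runs the first algorithm on the (possibly disconnected) graph of low-degree vertices, groups the resulting parts into clusters around high-degree vertices, and handles three types of edges separately. Here a vertex of high degree is just a heavy vertex. There is one partition, and one rule for the edges between its cells.
\end{enumerate}
We also replace the charging argument for the sampling rule, which orients the contracted graph and distinguishes two cases, by a geometric series.

\subsection{Related work}
\subsubsection{Work on LSSG}
The bounded-degree case of the theorem first appeared in~\cite{LRR16}. Besides the plan above, we take from~\cite{LRR20} the sets $Y(x)$ and the observation that they are closed under shortest paths to $x$. There these sets serve only in the analysis, whereas our algorithm computes them.

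Levi and Shoshan~\cite{LS21} extend the result on query complexity to weighted minor-free graphs, using random neighbor queries. They combine the clusters and the sampling analysis of~\cite{LRR20} with the partition oracle of Kumar, Seshadhri and Stolman~\cite{KSS21}, whose seed was recently shortened in~\cite{KLS26}. We need no partition oracle.

For general graphs of bounded degree, Lenzen and Levi~\cite{LL18} refine Voronoi cells by separating the vertices that have large subtrees, a step related to our treatment of heavy vertices. Stopping a BFS at the first center it discovers, with ties resolved by the order of paths, is used by Parter et al.~\cite{PRVY19} and by Peng and Wang~\cite{PW26}.

\subsubsection{Compact routing}
Our choice of centers adapts an idea of Cowen~\cite{Cow01} (see also~\cite{TZ01}). Her routing scheme takes as landmarks a hitting set for the nearest-neighbor sets, together with the vertices that belong to too many of these sets. Claim~\ref{clm:mono} is a form of a monotonicity property that is standard in that literature~\cite{ABLP90,Cow01}. What we add is that, once weighted by degrees, this choice can be computed locally and removes the three components listed above.

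\subsubsection{Organization}
Section~\ref{sec:prel} collects the tools, and Section~\ref{sec:alg} contains the whole proof. The proof does not depend on Appendix~\ref{sec:degree}.

\section{Preliminaries}\label{sec:prel}
As in~\cite{LRR20}, the graph $G=(V,E)$ is simple and connected. We take $V=\{0,\dots,n-1\}$ and $\eps\le1$. The positions $1,\dots,\deg(v)$ in the incidence list of $v$ are its {\em ports}. A neighbor query $(v,i)$ returns the neighbor at port $i$, or a special symbol if $i>\deg(v)$. The {\em rank\/} of an edge $e=(u,v)$ with $u<v$ is $\rho(e)=un+v$. We write $E(A,A')$ for the set of edges between $A$ and $A'$. Logarithms are in base 2, and $\tO$ hides factors polylogarithmic in $h/\eps$.

\begin{thm}[\cite{Kos84,Tho84}]\label{thm:density}
There is a positive integer $c=c(h)=O(h\sqrt{\log h})$ such that every simple graph on $p$ vertices that excludes some $h$-vertex minor has at most $cp$ edges.
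\end{thm}

\begin{thm}[\cite{Jof74,ABI86}]\label{thm:hash}
Let $M$ be a power of two, and identify $\{0,\dots,M-1\}$ with the field of size $M$. The values of a uniformly random polynomial of degree less than $t$ over this field are uniform and $t$-wise independent. The polynomial is specified by $t\log M$ bits and is evaluated with $O(t)$ field operations.
\end{thm}
We shall have $M=\poly(n)$, and, as in~\cite{LRR20}, a field operation takes constant time.

\begin{fact}\label{fact:cheb}
Let $s,L\ge1$ and let $X=\sum_i X_i$ be a sum of indicators. Suppose that for each $i$ there are at most $L$ indices $j$ (counting $i$) such that $X_i$ and $X_j$ are dependent. If $\Exp[X]\le n/(Ls^2)$, then $\Pr[X>2n/s]\le1/n$.
\end{fact}
\begin{proof}
Since $\mathrm{Cov}[X_i,X_j]\le\Exp[X_i]$, we have $\Var[X]\le L\cdot\Exp[X]\le n/s^2$. Also $\Exp[X]\le n/s$. Apply Chebyshev's inequality with deviation $n/s$.
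\end{proof}

\section{The algorithm for minor-free graphs}\label{sec:alg}

\begin{thm}\label{thm:main}
There is an LSSG algorithm for the graphs that exclude a given minor on $h$ vertices, with no restriction on the degrees. Its query complexity and running time are $\tO(h^{16}/\eps^{11})$, and it uses $\tO(h^7/\eps^4)\cdot\log n$ random bits. For every seed, $G'$ is connected and has stretch $\tO(h/\eps)$. With probability at least $1-2/n$, it has at most $(1+\eps)n$ edges.
\end{thm}

Let $c$ be as in Theorem~\ref{thm:density}, let $s$ be the least power of two with $s\ge8c/\eps$, and set
\[
k=8s\log s\;,\qquad D=2cks\;,\qquad q=4c^2s^2D\;.
\]
If $n\le k$, then the algorithm reads all of $G$ and answers according to the BFS tree of vertex $0$, which meets all the bounds. So we assume that $n>k$.

Let $M$ be the least power of two with $M\ge qn^2$. As $q\le ks^6\le n^7$, we have $M=\poly(n)$. The seed consists of two independent polynomials from Theorem~\ref{thm:hash}: a $2k$-wise independent $f$ and a $2q$-wise independent $g$. For an edge $e$ and $1\le j\le q$ we write $g(e,j)$ for $g(q\rho(e)+j-1)$.

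\subsection{Heavy vertices}
A walk from $v$ is described by the sequence of ports it uses. We order the walks from $v$ by length, and walks of equal length lexicographically. Let $P(v,x)$ be the smallest walk from $v$ to $x$, which is a shortest path. We write $y\prec_v x$ if $P(v,y)<P(v,x)$.

A BFS from $v$ that scans each list in port order discovers the vertices in the order $\prec_v$, and its tree paths are the paths $P(v,x)$. This follows by induction on the level: each vertex is discovered from its earliest neighbor in the previous level, and a level is ordered first by this neighbor and then by the port. Define
\[
B(v)=\{\mbox{the first $k$ vertices under $\prec_v$}\}\;,\qquad Y(x)=\{v: x\in B(v)\}\;.
\]
Finding $B(v)$ takes at most $k^2$ queries whatever the degrees are, since every query of the truncated BFS returns a vertex of $B(v)$ or ends a list.

\begin{clm}\label{clm:mono}
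Let $x\ne v$ and let $u$ be the second vertex of $P(v,x)$. Then $y\prec_u x$ implies $y\prec_v x$. In particular, if $x\in B(v)$ then $x\in B(u)$.
\end{clm}
\begin{proof}
Write $P(v,x)$ as the edge $(v,u)$ followed by a walk $P'$. If $y\prec_u x$, then $P(u,y)<P(u,x)\le P'$. Hence $(v,u)$ followed by $P(u,y)$ is a walk to $y$ that is smaller than $P(v,x)$.
\end{proof}

Let $\load(x)=\sum_{v\in Y(x)}\deg(v)$. We say that $x$ is {\em heavy\/} if $\load(x)>D$, and {\em light\/} otherwise. If $x$ is light, then $|Y(x)|\le D$ and at most $D$ edges are incident to $Y(x)$.

\begin{clm}\label{clm:explore}
With $O(Dk^2)$ queries we can decide whether $x$ is light and, if so, list the edges incident to $Y(x)$.
\end{clm}
\begin{proof}
The set $Y(x)$ contains $x$. By Claim~\ref{clm:mono}, each of its other vertices has a neighbor in $Y(x)$ that is closer to $x$. So $Y(x)$ induces a connected subgraph. Starting from $x$, read the lists of the vertices known to be in $Y(x)$, one entry at a time. For each neighbor $w$ read, compute $B(w)$ to learn whether $w\in Y(x)$. If $D+1$ neighbors are read, stop: $x$ is heavy. Otherwise the search exhausts the lists of all of $Y(x)$, and $x$ is light.
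\end{proof}

\subsection{The partition}
Split $V$ into {\em blocks\/} according to the value of $\lfloor x/s\rfloor$. A vertex $x$ is {\em marked\/} if $f(\lfloor x/s\rfloor)\equiv x\pmod s$. Thus each vertex is marked with probability $1/s$, and each block has at most one marked vertex. A {\em center\/} is a vertex that is heavy or marked.

Let $\sigma(v)$ be the first center in $B(v)$ under $\prec_v$. If $B(v)$ has no center, then we call $v$ {\em remote\/} and set $\sigma(v)=v$. The vertices with $\sigma(a)=a$ are the centers and the remote vertices, and we call them {\em roots}. The {\em cells\/} $C(a)=\{v:\sigma(v)=a\}$ of the roots partition $V$. If $v$ is not a root, then its {\em parent\/} is the second vertex of $P(v,\sigma(v))$.

\begin{clm}\label{clm:tree}
The edges from the vertices of $C(a)\setminus\{a\}$ to their parents form a spanning tree of $C(a)$, rooted at $a$, of depth less than $k$.
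\end{clm}
\begin{proof}
Let $v\in C(a)\setminus\{a\}$ have parent $u$. By Claim~\ref{clm:mono}, $a\in B(u)$, and a center that precedes $a$ under $\prec_u$ would also precede it under $\prec_v$. There is no such center, so $\sigma(u)=a$. Moreover, $u$ is closer to $a$ than $v$ is. Finally, $P(v,a)$ lies in $B(v)$, so its length is less than $k$.
\end{proof}

For a root $a$ and a neighbor $x$ of $a$, let $S(a,x)$ be the set of edges incident to $Y(x)$ if $x$ is light, and let $S(a,x)=\{(a,x)\}$ if $x$ is heavy. In both cases $(a,x)\in S(a,x)$ and $|S(a,x)|\le D$.

\begin{clm}\label{clm:cover}
Every edge with an endpoint in $C(a)$ belongs to $S(a,x)$ for some neighbor $x$ of $a$.
\end{clm}
\begin{proof}
Let $v$ be that endpoint. If $v=a$, take $x$ to be the other endpoint. Otherwise, let $x$ be the last vertex before $a$ on $P(v,a)$. Then $x\prec_v a$, so $x$ is in $B(v)$ and is not a center. Hence $x$ is light and $v\in Y(x)$.
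\end{proof}

\subsection{The edge set}
Let $E'$ be the set of edges on which Algorithm~\ref{alg:main} returns YES. It is determined by $G$, $f$ and $g$.

\begin{algorithm}[ht]
\caption{{\bf -- Sparse spanning subgraph}}\label{alg:main}
\textbf{Input:} An edge $e=(u,v)$.
\begin{enumerate}
\item Compute $a=\sigma(u)$ and $b=\sigma(v)$.
\item If $a=b$, then return YES if one of $u,v$ is the parent of the other, and NO otherwise.
\item For $j=1,\dots,q$ and for each $z\in\{a,b\}$:
\begin{enumerate}
\item Let $x$ be the neighbor of $z$ at port $1+(g(e,j)\bmod\deg(z))$.
\item If $S(z,x)$ contains an edge of $E(C(a),C(b))$ of smaller rank than $e$, then return NO.
\end{enumerate}
\item Return YES.
\end{enumerate}
\end{algorithm}

The set $E'$ always contains the trees of Claim~\ref{clm:tree}, and the edge of minimum rank between every two adjacent cells. We call its remaining edges {\em surplus\/} edges.

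Let $\widetilde G$ be the simple graph on the roots in which $a$ and $b$ are adjacent if their cells are. The cells are connected, so every subgraph of $\widetilde G$ is a minor of $G$, and Theorem~\ref{thm:density} applies to it. In particular,
\begin{equation}\label{eq:size}
|E'|\;\le\;n+c\cdot(\mbox{number of roots})+(\mbox{number of surplus edges})\;.
\end{equation}

\subsection{Bounding the number of roots}
\begin{lem}\label{lem:roots}
With probability at least $1-1/n$ over $f$, there are at most $5n/s$ roots.
\end{lem}
\begin{proof}
We have $\sum_x\load(x)=k\sum_v\deg(v)\le2ckn=Dn/s$, so at most $n/s$ vertices are heavy. At most $\lceil n/s\rceil\le2n/s$ vertices are marked. It remains to bound the number of remote vertices.

Let $U$ be the set of vertices $v$ such that all of $B(v)$ is light. This set does not depend on the seed, and only its vertices can be remote. Whether $v\in U$ is remote is determined by the values of $f$ on the at most $k$ blocks that meet $B(v)$. If these blocks contain $k_1,k_2,\dots$ vertices of $B(v)$, then
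\[
\Pr[v\mbox{ is remote}]=\prod_i(1-k_i/s)\le e^{-k/s}\;.
\]
As $f$ is $2k$-wise independent, the events for $u,v\in U$ are independent unless some block meets both $B(u)$ and $B(v)$. In that case $u\in Y(x)$ for one of the at most $ks$ light vertices $x$ in the blocks that meet $B(v)$. So for a given $v$ there are at most $L=ksD$ such vertices $u$.

Since $D\le ks^2$ and $k\le s^3$, we have $Ls^2\le k^2s^5\le s^{11}\le e^{8\log s}=e^{k/s}$. By Fact~\ref{fact:cheb}, more than $2n/s$ vertices are remote with probability at most $1/n$.
\end{proof}

\subsection{Bounding the number of surplus edges}
\begin{lem}\label{lem:surplus}
For every $f$, with probability at least $1-1/n$ over $g$, there are at most $2n/s$ surplus edges.
\end{lem}
\begin{proof}
Fixing $f$ fixes the cells. Consider an edge $(a,b)$ of $\widetilde G$, where $\Delta=\deg(a)\le\deg(b)$. (All degrees are taken in $G$.) Let $e_0,e_1,\dots$ be the edges of $E(C(a),C(b))$ in increasing rank, and let $i\ge1$.

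By Claim~\ref{clm:cover}, the sets $S(a,x)$ cover $e_0,\dots,e_{i-1}$. Each set has size at most $D$, so at least $i/D$ neighbors $x$ of $a$ cause $e_i$ to be rejected if they are selected. In each of the $q$ independent rounds, a given neighbor of $a$ is selected with probability at least $\lfloor M/\Delta\rfloor/M\ge1/(2\Delta)$. Hence the expected number of surplus edges between the two cells is at most
\[
\sum_{i\ge1}\exp\Big(-\frac{iq}{2D\Delta}\Big)\;\le\;\frac{2D\Delta}{q}\;=\;\frac{\min\{\deg(a),\deg(b)\}}{2c^2s^2}\;.
\]
We sum this using a version of an inequality of Chiba and Nishizeki~\cite{CN85}. Let $A_t$ be the set of roots of degree at least $t$. By Theorem~\ref{thm:density},
\[
\sum_{(a,b)\in E(\widetilde G)}\min\{\deg(a),\deg(b)\}=\sum_{t\ge1}\big|E(\widetilde G[A_t])\big|\le c\sum_{t\ge1}|A_t|\le2c|E|\le2c^2n\;.
\]
So the expected number of surplus edges is at most $n/s^2$. The answer on $e$ depends only on $g(e,1),\dots,g(e,q)$, so the answers on two different edges are independent. The lemma follows from Fact~\ref{fact:cheb} with $L=1$.
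\end{proof}

\subsection{Correctness and complexity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The endpoints of any edge of $G$ lie in one cell, or in two cells that are joined by an edge of $E'$. By Claim~\ref{clm:tree}, they are at distance at most $4(k-1)+1$ in $G'$. Hence $G'$ is connected and its stretch is less than $4k=\tO(h/\eps)$.

By~\eqref{eq:size} and Lemmas~\ref{lem:roots} and~\ref{lem:surplus}, with probability at least $1-2/n$,
\[
|E'|\le n+5cn/s+2n/s\le(1+\eps)n\;.
\]

To compute $\sigma(v)$ and the parent of $v$, we find $B(v)$ and test which of its $k$ vertices are centers. By Claim~\ref{clm:explore}, this takes $O(Dk^3)$ queries and $k$ evaluations of $f$. Algorithm~\ref{alg:main} lists at most $2q$ sets $S(z,x)$, again by Claim~\ref{clm:explore}, and computes $\sigma$ on both endpoints of the at most $D$ edges in each. So it makes $O(qD^2k^3)=O(c^5s^5k^6)=\tO(h^{16}/\eps^{11})$ queries.

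The evaluations of $f$ and $g$ take time $O(qDk^2+q^2)=O(qD^2k^3)$. Storing the explored sets in search trees costs a further factor of $O(\log D)$. Finally, the seed has $(2k+2q)\log M=\tO(h^7/\eps^4)\cdot\log n$ bits.
\end{proof}

\appendix
\section{Neighbor queries alone do not suffice}\label{sec:degree}
This appendix only justifies the query model.

\begin{lem}
Let $\eps=1/10$ and let $Q$ be a constant. No LSSG algorithm for planar graphs accesses the graph only through $Q$ neighbor queries per input edge.
\end{lem}
\begin{proof}
Suppose that there is such an algorithm. Let $J=10(2Q+4)^Q$, let $\Delta_j=10\cdot3^j$ for $1\le j\le J$, and let $n$ be a sufficiently large multiple of all the numbers $2\Delta_j+1$.

For $\Delta=\Delta_j$, the planar graph $G_j$ has $N=n/(2\Delta+1)$ {\em hubs\/} in cyclic order. Every two consecutive hubs have a {\em bundle\/} of $\Delta$ common neighbors of degree 2. Each hub also has $\Delta$ leaves, which occupy its ports $1,\dots,\Delta$. We name the vertices by a uniformly random bijection, and run the algorithm on a uniformly random edge $e$ between a hub and a bundle.

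Let $F$ be the graph whose vertices are the at most $2Q+2$ vertices named in the input, queries and answers, and whose edges are $e$ and the edges revealed. We claim that the answer can be NO only if $e$ lies on a cycle of $F$. Otherwise, keep the edges of $F$ at their ports, and attach a new leaf at every other port of a vertex of $F$. Each component of $F$ receives a leaf, since $G_j$ is connected. Join one new leaf from each component and all the unused names by a path. This gives a connected planar graph on $n$ vertices that produces the same run and in which $e$ is a bridge, a contradiction.

Since $Q+1<2N$, a cycle of $F$ through $e$ contains a second vertex of the bundle of $e$. The name of this vertex first appears in one of two ways.
\begin{enumerate}
\item It appears in a query. A name not seen before belongs to a uniformly random unseen vertex, so this has probability at most $Q\Delta/(n-2Q-2)\le1/10$.
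\item It is the answer to a query whose port is in $(\Delta_j,3\Delta_j]$. Let $p_j$ be the probability that the run on $G_j$ makes a query with such a port.
\end{enumerate}
To bound $\sum_j p_j$, fix the seed. A {\em history\/} consists of the input and the first $t$ answers, for some $t<Q$. Its {\em weight\/} is the product of a factor $1/(n-\ell)$ for each new name in the input or in an answer, where $\ell$ is the number of names that appeared before it. By symmetry among unseen names, the probability of a history on any $G_j$ is at most its weight. An answer is the special symbol, one of at most $2Q+2$ old names, or a new name. So the histories with $t$ answers have total weight at most $(2Q+4)^t$.

A history determines the next query, and the intervals $(\Delta_j,3\Delta_j]$ are disjoint. After averaging over the seed, we get $\sum_j p_j\le\sum_{t<Q}(2Q+4)^t\le J/10$. Thus $p_j\le1/10$ for some $j$.

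For this $j$, the edge $e$ is kept with probability at least $4/5$, and the $\Delta N$ leaf edges are always kept. Hence $\Exp[|E'|]\ge2.6\Delta N$. But $n\le2.1\Delta N$ and $|E|=3\Delta N$, so Definition~\ref{def:lssg} gives $\Exp[|E'|]\le(2.31+o(1))\Delta N$, a contradiction.
\end{proof}

\end{document}
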